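\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H^h}
\newcommand{\ee}{\mathbf e}
\newcommand{\diam}{\operatorname{diam}}
\title{The Hausdorff measure of the scaling limit\\ of the minimum spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The minimum spanning tree of the complete graph on $n$ vertices, with distances divided by $n^{1/3}$, converges to a random compact measured tree $\M$. We prove that the mass measure of $\M$ is a deterministic multiple of the Hausdorff measure with gauge $h(r)=r^3\log\log(1/r)$. This refines the known fact that $\M$ has dimension $3$, and shows that its mass measure can be recovered from its metric.
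\end{abstract}

\section*{Introduction}

The minimum spanning tree of the complete graph with independent, identically distributed continuous edge weights is a classical model of random optimization. Its diameter is of order $n^{1/3}$ \cite{ABR}. Addario-Berry, Broutin, Goldschmidt and Miermont \cite{ABGM} proved that, with the graph distance multiplied by $n^{-1/3}$ and the uniform probability measure on the vertices, it converges in law for the Gromov--Hausdorff--Prohorov (GHP) topology to a compact measured $\mathbb R$-tree $(\M,d,\mu)$. Up to a scale factor, the same space arises from random $3$-regular graphs \cite{AS}. The Minkowski dimension of $\M$ is $3$ \cite{ABGM}, and Broutin and Marckert \cite{BM2} showed that its Hausdorff dimension is also $3$. Cubic volume growth for the local limit of the discrete tree is studied in \cite{A,NT}.

For several Brownian spaces, the natural measure is known to be a Hausdorff measure. This was proved by Duquesne and Le Gall \cite{DLG} for the continuum random tree, by Le Gall \cite{LG} for the Brownian sphere, and by Metz-Donnadieu \cite{MD} for the boundary of the Brownian disk. To our knowledge, it has remained open whether $\M$ has an exact gauge, and whether $\mu$ is a function of the metric. We answer both questions.

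\begin{theorem}\label{main}
Let $\Hh$ be the Hausdorff measure on $(\M,d)$ with gauge $h(r)=r^3\log\log(1/r)$. There is a nonrandom $\kappa\in(0,\infty)$ such that, almost surely, $\Hh(A)=\kappa\,\mu(A)$ for every Borel set $A\subset\M$.
\end{theorem}

We do not compute $\kappa$. Multiplying the metric by $a$ multiplies $\Hh$ by $a^3$, so the theorem has the following consequence.

\begin{corollary}
The metric space $(\M,d)$ almost surely determines $\mu$. The laws of the metric spaces $(\M,a\,d)$, $a>0$, are pairwise singular.
\end{corollary}

The strategy is the one of \cite{MD} and \cite{LG}. Around a uniformly chosen point, each scale offers a small chance of finding a ball of unusually large mass. The probability that all these trials fail beats every power of the logarithm of the scale, so a crude covering disposes of the points where they do fail. A zero--one law then fixes the constant. In \cite{MD}, independence between scales comes from the Bessel process that describes distances from the root. Here it comes from Kruskal's algorithm, which builds the tree by gluing smaller and smaller blocks at uniform points.

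This picture is related to the aggregation process of \cite{A} and to the Brownian encodings of \cite{BM1,BM2}. We derive the version that we need from Sellke's construction of epidemics \cite{Sel}. The independence of the ancestors of a uniform point, and the construction of a limiting measure, are familiar from work on randomly glued spaces \cite{CH,Sen}.

Section 1 recalls the known results that we use and defines a tree $T$ grown from blocks. Section 2 bounds the mass of balls in $T$. Section 3 identifies the Hausdorff measure of $T$ and transfers the result to $\M$. The letters $c,C$ denote positive absolute constants that may change from line to line.

\section{Preliminaries}

\subsection{Hausdorff measures}

We write $B(y,r)$ and $\bar B(y,r)$ for open and closed balls. The function $h$ is used only near $0$, where it is increasing, and $h(0)=0$. We set
\[
\Hh(A)=\lim_{\varepsilon\downarrow0}\ \inf\Big\{\sum_jh(\diam A_j):\ A\subset\bigcup_jA_j,\ \diam A_j\le\varepsilon\Big\}.
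\]
We need one half of the usual density theorem, see \cite[Lemma 2.1]{DLG}.

\begin{lemma}\label{density}
Let $\mu$ be a Borel probability measure on a compact metric space $E$, and let $b>0$. If $\limsup_{r\downarrow0}\mu(B(y,r))/h(r)\le b$ for $\mu$-almost every $y$, then $\Hh(E)\ge c/b$.
\end{lemma}

The Hausdorff measure of a compact set can be computed with finite open covers, so it is a Borel function of the set. The property $\Hh=\kappa\mu$ therefore defines a Borel set of pairs (compact set, measure on it) in the Urysohn space. Its image in the GHP space and the complement of this image are both analytic. The property is thus Borel for the GHP topology.

\subsection{Spanning trees of critical random graphs}

The law of the minimum spanning tree does not depend on the weight distribution, which we take to be standard exponential. For $t\ge0$, let $G_n(t)$ consist of the edges of weight at most
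\[
\tau_n(t)=-\log\big(1-n^{-1}-tn^{-4/3}\big).
\]
This is an Erd\H os--R\'enyi graph $G(n,p)$ with $np=1+tn^{-1/3}$. A \emph{rescaled} tree has its graph distance multiplied by $n^{-1/3}$. Let $M_n(t)$ be the rescaled minimum spanning tree of the largest component of $G_n(t)$, with its uniform probability measure. We use three known facts.

\begin{itemize}
\item[(F1)] \cite[Section 4]{ABGM}. As $n\to\infty$, $M_n(t)$ converges in law to a limit $\M(t)$. As $t\to\infty$, $\M(t)$ converges in law to $\M$. Both limits are for the GHP topology.

\item[(F2)] \cite{Al,Lu}. For fixed $t$, the size of the largest component of $G_n(t)$, divided by $n^{2/3}$, converges in law to a variable in $(0,\infty)$. For every $\varepsilon>0$, the probability that the second largest component has at least $\varepsilon n^{2/3}$ vertices tends to $0$ when $n\to\infty$ and then $t\to\infty$.
\end{itemize}

To state the third, fix $x>0$. Let $\ee$ be a normalized Brownian excursion whose law is biased by $\exp(x^{3/2}\int_0^1\ee)$. Take the $\mathbb R$-tree coded by $2\sqrt x\,\ee$, with $x$ times the image of Lebesgue measure. The continuum random graph of mass $x$ of \cite{ABG} is obtained by identifying $\mathfrak s$ pairs of points of this tree, where, given $\ee$, the variable $\mathfrak s$ is Poisson with mean $x^{3/2}\int_0^1\ee$. The cycle-breaking procedure of \cite[Section 3]{ABGM} cuts this graph at $\mathfrak s$ points of degree two and produces a compact $\mathbb R$-tree. We call the result a \emph{block of mass $x$}. We denote its measure by $\nu$ and root it at a point of law $\nu/x$.

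\begin{itemize}
\item[(F3)] Suppose that $kn^{-2/3}\to x$ and $np\to1$. Condition $G(k,p)$ to be connected and give its edges independent, identically distributed continuous weights. Its rescaled minimum spanning tree, with mass $n^{-2/3}$ at each vertex, converges in law for the GHP topology to a block of mass $x$.
\end{itemize}

This is the convergence of connected graphs proved in \cite{ABG}, combined with its GHP version and the continuity of cycle-breaking in \cite[Sections 3 and 4]{ABGM}. The positions of the identified points and of the cuts play no role below. Put $\psi(\varepsilon)=\sqrt{\varepsilon\log(e/\varepsilon)}$, an increasing function on $(0,1]$.

\begin{lemma}\label{block}
For a block $\B$ of mass $x$, there is a finite random variable $\Gamma$ such that
\begin{equation}\label{reg}
\diam\B\le\Gamma\sqrt x,\qquad \nu\big(\bar B(z,\Gamma\sqrt x\,\psi(\varepsilon))\big)\ge\varepsilon x\quad(z\in\B,\ 0<\varepsilon\le1).
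\end{equation}
Uniformly in $x\le1$, $u>0$ and $0<\delta\le1$,
\[
\PP(\Gamma>u)\le Ce^{-c\sqrt u},\qquad \PP(\diam\B\le\delta\sqrt x)\ge ce^{-C/\delta^2}.
\]
\end{lemma}

\begin{proof}
Let $\omega=\sup_{s\ne s'}|\ee(s)-\ee(s')|/\psi(|s-s'|)$ and $r=4\omega\sqrt x\,\psi(\varepsilon)$. In the coded tree, every closed ball of radius $r$ contains the image of an interval of length $\varepsilon$, and so has mass at least $\varepsilon x$.

The identifications and cuts create at most $3\mathfrak s$ special points in $\B$. Let $z\in\B$. Either $\B=\bar B(z,9\mathfrak sr)$, or some geodesic from $z$ carries $3\mathfrak s+1$ points spaced $3r$ apart, the first being $z$. In the second case, one of the closed $r$-balls around these points contains no special point. It then contains the corresponding ball of the coded tree. This proves the mass bound with $\Gamma=4(9\mathfrak s+1)\omega$. In particular $\nu$ has full support, and $\varepsilon=1$ gives the diameter bound.

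The unbiased excursion is the norm of a three-dimensional Brownian bridge. By L\'evy's modulus of continuity and Fernique's theorem, $\omega$ then has a Gaussian tail. For $x\le1$, the density of the biased law is at most $e^\omega$, and $\EE[e^{\mathfrak s}\mid\ee]\le e^{2\omega}$. This gives the tail of $\Gamma$.

Finally, $\diam\B\le\delta\sqrt x$ if $\mathfrak s=0$ and $\max\ee\le\delta/4$. For $x\le1$, the probability of this event is at least $c$ times the unbiased probability of $\{\max\ee\le\delta/4\}$. The latter is at least $ce^{-C/\delta^2}$, by the explicit law of the maximum \cite{Ke}.
\end{proof}

\subsection{A tree grown from blocks}

Fix $x_0>0$ and a standard Brownian motion $W$. For $s\ge x_0$ and $t\ge0$, set
\[
V(s)=W(s-x_0)-\frac{x_0^2}2,\qquad Z(s)=\frac s2+\frac{V(s)}s,\qquad m(t)=\inf\{s\ge x_0:Z(s)>t\}.
\]
Then $m(0)=x_0$ and $m(t)/t\to2$. Index the jumps of $m$ by the positive integers. For the jump at time $t_i$, put
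\[
a_i=m(t_i-),\qquad b_i=m(t_i),\qquad x_i=b_i-a_i,\qquad w_i=x_i/b_i.
\]
We add the index $0$, with $t_0=a_0=0$, $b_0=x_0$ and $w_0=1$.

Since $dZ=s^{-1}dV+(1-Z/s)\,ds$, the law of $Z$ on a compact interval is absolutely continuous with respect to that of a deterministically time-changed Brownian motion. Hence, almost surely, the intervals $(a_i,b_i)$ cover Lebesgue-almost all of $[0,\infty)$, and $Z<t_i$ on $(a_i,b_i)$ for $i\ge1$. A fixed $t>0$ is almost surely not a jump time.

We write $\PP_{x_0}$ when the value of $x_0$ matters, and $\PP^Z$ for the conditional law given $Z$. Under $\PP^Z$, take independent blocks $\B_i$ of masses $x_i$, with roots $o_i$ and measures $\nu^i$. Their codings give a map $\xi$, defined almost everywhere on $[0,\infty)$, that sends Lebesgue measure on $(a_i,b_i)$ to $\nu^i$. We regard the coding as part of the block. Independently, for $i\ge1$, let $U_i$ be uniform on $[0,a_i]$, and glue $o_i$ to $\xi(U_i)$.

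The block whose interval contains $U_i$ is the \emph{parent} of $\B_i$. The \emph{line} of a point $\xi(u)$ consists of its block and all the ancestors of that block. It reaches $\B_0$ after finitely many steps, since each step does so with probability at least $x_0/u$.

Let $T=T(\infty)$ be the completion of the $\mathbb R$-tree so obtained. Let $T(t)$ be the closure of the union of the blocks with $t_i\le t$, and let $\pi_t:T\to T(t)$ be the nearest-point projection, which is $1$-Lipschitz. Put
\[
\nu_t=\sum_{t_i\le t}\nu^i,\qquad\mu_t=\nu_t/m(t).
\]
For $i$ in $I_t=\{i:t_i>t,\ U_i<m(t)\}$, let $S_i$ be the closure of the union of $\B_i$ and its descendants. Then
\begin{equation}\label{forest}
T=T(t)\ \sqcup\ \bigsqcup_{i\in I_t}\big(S_i\setminus\{o_i\}\big).
\end{equation}
Indeed, a Cauchy sequence with terms in distinct sets $S_i$ has its limit in $T(t)$.

Let $\F_t$ be generated by $Z$ and by the blocks and variables $U_i$ with $t_i\le t$. Let $\G_t$ be generated by $Z$ and by the pairs $(\B_i,\max(U_i,m(t)))$ with $t_i>t$. The set $I_t$ and the rooted trees $(S_i)_{i\in I_t}$ are $\G_t$-measurable. The next lemma takes the place of invariance under rerooting.

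\begin{lemma}\label{graft}
Under $\PP^Z$, the $\sigma$-fields $\F_t$ and $\G_t$ are independent. Given both, the variables $(U_i)_{i\in I_t}$ are independent and uniform on $[0,m(t)]$.

Let $y=\xi(U)$, with $U$ an independent uniform variable on $[0,m(s)]$. The events $\{\B_i$ is on the line of $y\}$, for $t_i\le s$, are independent under $\PP^Z$ and have probabilities $w_i$. They are jointly independent of the blocks.
\end{lemma}

\begin{proof}
The first part holds because a uniform variable conditioned to be less than $m(t)$ is uniform on $[0,m(t)]$. The same argument applies if we add finitely many variables such as $U$ to the family $(U_i)_{t_i>t}$, for $t\le s$. Thus the line of $y$ enters $[0,m(t)]$ at a uniform position, independently of its visits to blocks with $t_j>t$. Taking $t=t_i$ gives the second part, since lines do not depend on the shapes of the blocks.
\end{proof}

\subsection{The link with the discrete tree}

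Let $T_n(t)$ be the rescaled minimum spanning tree of the component of vertex $1$ in $G_n(t)$, with its uniform probability measure. Let $n^{2/3}m_n(t)$ be its number of vertices.

\begin{proposition}\label{conv}
Suppose that $k_nn^{-2/3}\to x_0$, and condition $T_n(0)$ to have $k_n$ vertices. Fix $t>0$ and sample a fixed number of independent uniform vertices of $T_n(t)$. Then $m_n(t)$, the distances between these vertices, and their distances to $T_n(0)$ converge jointly in law. The limits are $m(t)$, the distances between independent points of law $\mu_t$, and their distances to $\B_0$, under $\PP_{x_0}$.
\end{proposition}

\begin{proof}
For $\tau\ge\tau_0:=\tau_n(0)$, let $K(\tau)$ be the size of the component of $1$ formed by the edges of weight at most $\tau$. Given the history of this component up to $\tau$, the weights of the edges leaving it exceed $\tau$ by independent exponential variables. The weights of the edges disjoint from it are still independent standard exponentials. So, when $K=k$, a new outgoing edge arrives at rate $k(n-k)$ and has uniform endpoints. If it arrives at $\tau$, it brings a piece distributed as the component of a given vertex in $G(n-k,1-e^{-\tau})$.

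By Kruskal's algorithm, the new minimum spanning tree consists of the old one, this edge, and the minimum spanning tree of the piece. Given the process $K$, the pieces, including the initial one, are thus independent connected graphs of the kind in (F3). A uniform vertex of each new piece is joined to a uniform vertex of the union of the earlier pieces.

We next realize $K$ as in \cite{Sel}. Give $n-k_n$ individuals independent thresholds, each equal to $\tau_0k_n$ plus a standard exponential variable. Write their order statistics as $\Theta_{k_n}<\dots<\Theta_{n-1}$, and put $\Theta_n=\infty$. The process
\[
\tau\longmapsto\min\{k\ge k_n:\Theta_k>\tau k\}
\]
has the law of $K$. Indeed, in state $k$ the $n-k$ remaining thresholds exceed the level $\tau k$ by independent exponentials, and this level rises at speed $k$. Jumps therefore occur at rate $k(n-k)$. During a jump, each absorbed individual raises the level by $\tau$, which absorbs each remaining one with probability $1-e^{-\tau}$. This is the exploration of a component of $G(n-k,1-e^{-\tau})$.

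The spacings $\Theta_k-\Theta_{k-1}$ are independent exponentials of rates $n-k$, and $n/(n-k)=1+k/n+O(k^2/n^2)$. With $k=k_n+\lfloor(s-x_0)n^{2/3}\rfloor$, Donsker's theorem gives
\[
Z_n(s):=n^{1/3}\Big(\frac{n\Theta_k}k-1\Big)\longrightarrow\frac{W(s-x_0)+(s^2-x_0^2)/2}s=Z(s),
\]
locally uniformly in law. We may assume that the convergence is almost sure. Then $m_n(t)\to m(t)$.

Label the vertices in the order in which their pieces arrive. The pieces correspond to the gaps between successive records of $Z_n$. For $i\ge1$ and small $\delta>0$, the maximum of $Z$ on $[x_0,a_i-\delta]\cup[a_i+\delta,b_i-\delta]$ is less than $Z(a_i)=t_i$. Its maximum on $[x_0,b_i]$ is $t_i$, and its maximum on $[b_i,b_i+\delta]$ is greater than $t_i$. Hence $(a_i,b_i)$ is the limit of the rescaled label interval of one piece.

We can now couple the labels of the sampled vertices, and of the successive attachment vertices on their lines, with the corresponding uniform variables. The limiting lines visit finitely many intervals and land in their interiors. So, for large $n$, the discrete lines visit exactly the corresponding pieces. Within each piece, the root and the landing points are independent uniform vertices, and (F3) gives the convergence of their mutual distances. The finitely many connecting edges have length $n^{-1/3}$. The result follows.
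\end{proof}

\section{Estimates for the mass of balls}

We now work under $\PP_{x_0}$. We first show that the blocks arriving around time $t$ have mass of order $t^{-2}$.

\begin{lemma}\label{sizes}
There are absolute constants $c_1,C_1>0$ such that, almost surely, for all large $t$,
\[
\sum_{t<t_i\le2t}x_i\,e^{c_1t^2x_i}\le C_1t,\qquad\sum_{t<t_i\le2t}x_i\,\mathbf 1_{\{1\le t^2x_i\le C_1\}}\ge c_1t.
\]
\end{lemma}

\begin{proof}
Let $N=\lfloor t\rfloor$. The intervals of these blocks fill $[m(t),m(2t)]$ up to a null set. For large $t$, this interval contains $[5N/2,3N]$ and is contained in $[N,5N]$. From $Z(a_i)=Z(b_i)=t_i$ and $a_i\sim2t_i$, we get
\[
V(b_i)-V(a_i)=-x_i\Big(\frac{a_i+b_i}2-t_i\Big)\le-\frac{Nx_i}2.
\]
Let $j\ge0$ and $\delta=2^jN^{-2}$. If $\delta<x_i\le2\delta$, then $(a_i,b_i)$ lies in one of the intervals $[N+2q\delta,N+2(q+2)\delta]$, $0\le q\le2N^3$, and $V$ oscillates by at least $N\delta/2$ there. Each of these intervals contains at most four such $(a_i,b_i)$.

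The oscillation events have probability at most $C\exp(-c2^j)$, and are independent when the values of $q$ differ by at least two. The number that occur has mean and variance at most $CN^3\exp(-c2^j)$. By Chebyshev's inequality, it exceeds its mean by $N^3\exp(-c2^j/4)$ with probability at most $CN^{-3}\exp(-c2^j/2)$. This is summable over $N$ and $j$. So, for large $t$ and all $j$, at most $CN^3\exp(-c2^j/4)$ of our blocks have $2^j<N^2x_i\le2^{j+1}$. Those with $N^2x_i\le1$ have total mass at most $5N$. Summing over $j$ gives the first bound when $c_1$ is small.

For the second bound, take $\lfloor N^3/4\rfloor$ consecutive intervals $[s,s+2N^{-2}]$ in $[5N/2,3N]$. The events
\[
\{V(s+u)-V(s)<-3Nu\ \text{ for all }u\in[N^{-2},2N^{-2}]\}
\]
are independent, and their common probability is positive and does not depend on $N$. Almost surely, at least $cN^3$ of them occur for all large $N$. On such an event, since $Z(s)\ge0$ for large $s$,
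\[
(s+u)\big(Z(s+u)-Z(s)\big)=V(s+u)-V(s)+u\big(s+u/2-Z(s)\big)<0.
\]
The second half of the interval then contains no record of $Z$, and lies in some $(a_i,b_i)$ with $x_i\ge t^{-2}$. Such blocks thus have total mass at least $ct$. By the first bound, those with $t^2x_i>A$ have total mass at most $Cte^{-c_1A}$. Take $A$ large, then increase $C_1$ and decrease $c_1$ if needed.
\end{proof}

The first bound implies $x_i\le Ct_i^{-2}\log t_i$ when $t_i$ is large. Apply it also at the times $2^jt$, $j\ge0$, using $b_i\ge t_i$ and $u^{q-1}\le(q-1)!\,e^u$. We obtain an absolute constant $C_2$ such that, almost surely, for all large $t$,
\begin{equation}\label{sums}
\sum_{t_i>t}w_i\sqrt{x_i}\le\frac{C_2}t,\qquad\sum_{t_i>t}w_i^q\le q!\,(C_2t^{-3})^{q-1}\quad\text{for all }q\ge2.
\end{equation}

The next estimate loses a logarithmic factor, but holds at every point. Put $\rho(t)=(\log t)^7/t$.

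\begin{proposition}\label{uniform}
Almost surely, for all large $t$, all $s\in[0,\infty]$ and all $y\in T(s)$,
\begin{equation}\label{lowermass}
\nu_{s\wedge t}\big(B(y,\rho(t))\big)\ge t^{-2}.
\end{equation}
In particular, $T$ is compact and $d(y,\pi_ty)\le\rho(t)$ for all $y\in T$. For $s<\infty$, the support of $\mu_s$ is $T(s)$, and $\Hh(T(s))=0$.
\end{proposition}

\begin{proof}
We work under $\PP^Z$. Call $\ell_i=\max(t_i,x_i^{-1/2})$ the \emph{level} of $\B_i$. At most $m(t)t^2$ blocks have level at most $t$, and only finitely many have mass greater than $1$. By Lemma \ref{block} and the Borel--Cantelli lemma, the variables $\Gamma_i$ of the blocks satisfy $\Gamma_i\le(\log\ell_i)^3$ with finitely many exceptions. Also $x_i\le C\ell_i^{-2}\log\ell_i$ when $\ell_i$ is large. Hence, for large $t$,
\begin{equation}\label{levels}
\Gamma_i\le(\log t)^3\ \text{ if }\ell_i\le t,\qquad\diam\B_i\le(\log t)^4/t\ \text{ if }\ell_i>t.
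\end{equation}

There is $\eta=\eta(Z)>0$ such that, for large $t$ and all $a\in[x_0,m(2t)]$, blocks of level at most $t$ occupy a proportion at least $\eta$ of $[0,a]$. For large $a$, this follows from the second bound of Lemma \ref{sizes} at time $a/10$: the blocks counted there lie in $[0,a]$ and have level at most $a/5\le t$. For bounded $a$, the block $\B_0$ suffices.

Follow the line of a block whose level is in $(t,2t]$. Each step reaches a block of level at most $t$ with conditional probability at least $\eta$. The probability that, for some starting block, more than $\lceil(\log t)^2\rceil$ steps are needed is at most $Ct^3(1-\eta)^{(\log t)^2}$. This is summable over dyadic $t$. By \eqref{levels}, for large dyadic $t$, each point of such a block is within $2(\log t)^6/t$ of an ancestor of level at most $t$.

Iterating over dyadic scales, we see that for all large $t$, each point $y$ of any block is within $C(\log t)^6/t$ of a block $\B_i$ on its line with $\ell_i\le t$. Apply \eqref{reg} in $\B_i$ with $\varepsilon=t^{-2}/x_i$. Since $t^{-2}\le x_i\le m(t)$, the radius there is at most $(\log t)^4/t$. This proves \eqref{lowermass}, with $\rho(t)/2$ in place of $\rho(t)$, for points of blocks that arrived by time $s$. These points are dense in $T(s)$.

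It follows that $T(s)$ is covered by $m(s\wedge t)t^2$ balls of radius $2\rho(t)$. This gives compactness, and also $\Hh(T(s))=0$ for finite $s$. The other assertions are immediate from \eqref{lowermass}.
\end{proof}

We turn to several lines at once. Let $t<s$, and let $y_0,\dots,y_k$ be independent points of law $\mu_s$, sampled through $\xi$. Say that $l$ and $l'$ are equivalent if $l=l'$ or if the lines of $y_l$ and $y_{l'}$ share a block with $t_i>t$. Lines coincide after a common block, so this defines a partition $\Pi$ of $\{0,\dots,k\}$. Points in the same class have the same projection on $T(t)$. By the proof of Lemma \ref{graft}, $\Pi$ is independent of $\F_t$ under $\PP^Z$. Given $\Pi$ and $\F_t$, the projections of the different classes are independent with law $\mu_t$.

\begin{lemma}\label{merge}
If \eqref{sums} holds at $t$, then for every partition $P$ of $\{0,\dots,k\}$,
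\[
\PP^Z(\Pi=P)\le\prod_{A\in P}|A|!\,(16C_2t^{-3})^{|A|-1}.
\]
\end{lemma}

\begin{proof}
Start from $k+1$ independent lines, each using its own copy of $(U_i)$, and read them from the most recent blocks to the oldest. Whenever several surviving lines visit the same block, let them all follow the one with the smallest label. Only one copy of each $U_i$ is used, so this produces the correct joint law.

The mergers in blocks with $t_i>t$ form a forest with labelled leaves and one tree per class. Each internal vertex $v$ has $q_v\ge2$ children and corresponds to a block $i_v$, and these blocks are distinct. A prescribed forest with prescribed blocks requires $q_v$ specified independent lines to visit $i_v$, for each $v$. By Lemma \ref{graft}, its probability is at most $\prod_vw_{i_v}^{q_v}$.

Sum over the blocks using \eqref{sums}. A tree with $j$ leaves has $\sum_v(q_v-1)=j-1$, so it contributes at most $(C_2t^{-3})^{j-1}\prod_vq_v!$. The sum of $\prod_vq_v!$ over such trees is $j!$ times the number of plane trees with $j$ leaves and no vertex with exactly one child. These have at most $2j-2$ edges, so there are at most $16^{j-1}$ of them.
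\end{proof}

Choose a countable dense set in each block. A \emph{test function} is a finite, possibly empty, product of functions $\min(1,d(\cdot,z))$, with $z$ in the union of these sets. Test functions are Lipschitz and, by the Stone--Weierstrass theorem, span a dense subspace of $C(T)$. Under $\PP^Z$, the restriction of a given test function to $T(t)$ is $\F_t$-measurable for large $t$.

\begin{lemma}\label{measure}
Almost surely, $\mu_t$ converges weakly along dyadic $t$ to a probability measure $\mu_\infty$ on $T$, and $\mu_\infty(\B_0)=0$.
\end{lemma}

\begin{proof}
Let $f:T(t)\to[0,1]$ be $\F_t$-measurable and let $s>t$. Given $\F_t$, the variable $\mu_s(f\circ\pi_t)$ has mean $\mu_t(f)$. Its variance is at most the probability that two sampled points are in the same class, which is at most $Ct^{-3}$ for large $t$. For a test function $f$, Chebyshev's inequality, the Borel--Cantelli lemma and Proposition \ref{uniform} give
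\[
|\mu_{2t}(f)-\mu_t(f)|\le t^{-1}+\operatorname{Lip}(f)\,\rho(t)
\]
for all large dyadic $t$. This proves the convergence. Letting $s\to\infty$, we see that $\mu_t$ is the conditional mean of $\mu_\infty\circ\pi_t^{-1}$ given $\F_t$. Hence $\EE^Z[\mu_\infty(\B_0)]\le x_0/m(t)$, which tends to $0$.
\end{proof}

\begin{proposition}\label{positive}
Almost surely, $\limsup_{r\downarrow0}\mu_\infty(B(y,r))/h(r)\le C$ for $\mu_\infty$-almost every $y$. Consequently $\Hh(T)>0$ almost surely.
\end{proposition}

\begin{proof}
Let $D_j$ be the open set of $(z_0,\dots,z_j)\in T(t)^{j+1}$ such that $d(z_0,\B_0)>1/t$ and $d(z_0,z_l)<1/t$ for all $l$. We claim that, for $j\ge1$,
\begin{equation}\label{treegraph}
\EE\big[\nu_t^{\otimes(j+1)}(D_j)\big]\le2^jj!\,(e/t)^{2j-1}.
\end{equation}
We use the tree-graph bound of \cite{AN}, in the setting of Proposition \ref{conv}. A tuple of vertices satisfying the corresponding conditions spans a subtree that avoids $T_n(0)$. This subtree lies in the graph induced on the other vertices, which is a $G(n-k_n,p)$ with $np=1+tn^{-1/3}$.

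The subtree is obtained from a binary tree with $j+1$ labelled leaves by replacing each of its $2j-1$ edges by a path of length between $0$ and $n^{1/3}/t$. There are $(2j-3)!!\le2^jj!$ such binary trees. A given tree with $L$ edges has on average at most $n(np)^L$ embeddings. The expected number of tuples is therefore at most
\[
2^jj!\;n\,\big(e(1+n^{1/3}/t)\big)^{2j-1}.
\]
Multiply by $n^{-2(j+1)/3}$. Proposition \ref{conv} and Fatou's lemma give \eqref{treegraph}.

Let $E_t$ be the event that $m(t)\ge t$ and \eqref{sums} holds. It depends only on $Z$, and it holds for all large $t$. By \eqref{treegraph},
\[
\EE\big[\mathbf 1_{E_t}\,\mu_t^{\otimes(j+1)}(D_j)\big]\le j!\,(Ct^{-3})^j\qquad(j\ge0).
\]
Sample $y_0,\dots,y_k$ from $\mu_s$, with $s>t$, and decompose according to $\Pi$. The sum of $\prod_{A\in P}|A|!$ over partitions $P$ with $j+1$ classes is $\binom kj(k+1)!/(j+1)!$. Lemma \ref{merge} gives
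\[
\PP\big(E_t,\ (\pi_ty_0,\dots,\pi_ty_k)\in D_k\big)\le\sum_{j=0}^k\binom kj\frac{(k+1)!}{(j+1)!}\,j!\,(Ct^{-3})^k\le(k+1)!\,(C_3t^{-3})^k,
\]
with $C_3$ absolute. Let $s\to\infty$ along dyadic values. Since $D_k$ is open and $\pi_t$ is $1$-Lipschitz,
\[
\EE\Big[\mathbf 1_{E_t}\int\mathbf 1_{\{d(\pi_ty,\B_0)>1/t\}}\;\mu_\infty\big(B(y,1/t)\big)^k\,\mu_\infty(dy)\Big]\le\big((k+1)C_3t^{-3}\big)^k.
\]
Take $t=2^l$ and $k=\lceil2\log l\rceil$. On $E_t$, consider the points $y$ with $d(\pi_ty,\B_0)>1/t$ and $\mu_\infty(B(y,1/t))>e(k+1)C_3t^{-3}$. By Markov's inequality, their expected $\mu_\infty$-measure is at most $e^{-k}\le l^{-2}$. The first condition holds for all large $t$ whenever $y\notin\B_0$. The Borel--Cantelli lemma and Lemma \ref{measure} give the density bound along dyadic radii, and hence along all radii. Lemma \ref{density} gives the last assertion.
\end{proof}

\section{Upper bound and identification of the Hausdorff measure}

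To bound $\Hh(T)$ from above, we cover most of $T$ by balls around blocks of unusually small diameter. The remaining points are handled with Proposition \ref{uniform}.

\begin{proposition}\label{finite}
Almost surely, $\EE^Z[\Hh(T)]\le C$.
\end{proposition}

\begin{proof}
We work under $\PP^Z$. By Lemmas \ref{block} and \ref{graft} and by \eqref{sums}, there is an absolute constant $K$ with the following property. For large $u$, any $s>u$ and a point $y$ of law $\mu_s$,
\begin{equation}\label{short}
\PP^Z\Big(\sum_{t_i>u}\mathbf 1_{\{\B_i\text{ is on the line of }y\}}\diam\B_i\le K/u\Big)\ge\frac12.
\end{equation}
Let $t$ be large and put $v=\varepsilon\log\log t$, where the absolute constant $\varepsilon>0$ is chosen below. Define
\[
u_j=t^{1/4}(\log t)^{8j},\qquad s_j=\frac{u_j}{\sqrt v},\qquad r_j=\frac{K+2}{u_j},\qquad J=\Big\lfloor\frac{\log t}{32\log\log t}\Big\rfloor.
\]
For $1\le j\le J$ we have $2s_j\le u_j<s_{j+1}<t$ and $u_j\le t^{1/2}$. Call $\B_i$ a \emph{$j$-good} block if
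\[
s_j<t_i\le2s_j,\qquad1\le s_j^2x_i\le C_1,\qquad\diam\B_i\le1/u_j.
\]
In that case, call $\bar B(o_i,r_j)$ a \emph{good ball}. There are finitely many good balls.

\medskip\noindent\emph{Step 1: covering the good balls.}
Examine the good balls in order of increasing $j$, breaking ties by the index $i$. Keep a ball if the distance from its centre to the centre of each ball already kept exceeds the sum of the two radii. The kept balls are disjoint. Enlarged by a factor $4$, they cover all the good balls enlarged by a factor $2$. Whether a $j$-good ball is kept is $\F_{u_j}$-measurable.

Let $y$ have law $\mu_s$, with $s>u_j$. Given $\F_{u_j}$, its projection on $T(u_j)$ has law $\mu_{u_j}$ and is independent of the event in \eqref{short} with $u=u_j$. That event is itself independent of $\F_{u_j}$. If it occurs and the projection lies in a $j$-good block $\B_i$, then $y\in\bar B(o_i,r_j)$. This ball is closed, so we may let $s\to\infty$ and use the reverse Fatou lemma. Since $x_i\ge vu_j^{-2}$, we get, on the event that $\B_i$ is $j$-good,
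\[
\EE^Z\big[\mu_\infty(\bar B(o_i,r_j))\mid\F_{u_j}\big]\ge\frac{x_i}{2m(u_j)}\ge\frac v{6u_j^3}\ge c\,\varepsilon\,h(8r_j).
\]
The kept balls are disjoint and $\mu_\infty$ has mass one. Therefore
\begin{equation}\label{kept}
\EE^Z\Big[\sum_{\text{kept balls}}h(8\times\text{radius})\Big]\le C/\varepsilon.
\end{equation}

\medskip\noindent\emph{Step 2: independent trials.}
Let $y=\xi(U)$, with $U$ uniform on $[0,m(t)]$. Let $A_j$ be the event that both of the following hold:
\begin{itemize}
\item[(a)] among the blocks on the line of $y$ with $t_i\le u_j$, the most recent is $j$-good;
\item[(b)] the diameters of the blocks on this line with $u_j<t_i\le s_{j+1}$ sum to at most $K/u_j$.
\end{itemize}
Condition (a) involves only the blocks with $t_i\in(s_j,u_j]$ and the visits to them. Condition (b) involves only those with $t_i\in(u_j,s_{j+1}]$. By Lemma \ref{graft}, all these conditions, for $1\le j\le J$, are independent.

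A given block with $t_i\le u_j$ is the most recent one in (a) with probability $x_i/m(u_j)$. Use the second bound of Lemma \ref{sizes} at time $s_j$, Lemma \ref{block} with $\delta=(C_1v)^{-1/2}$, and \eqref{short}. This gives
\[
\PP^Z(A_j)\ge\frac{c_1s_j}{m(u_j)}\cdot ce^{-Cv}\cdot\frac12\ge(\log t)^{-1/4},
\]
provided that $\varepsilon$ is small enough and $t$ is large. Let $Y_t$ be the Lebesgue measure of the set of values of $U$ for which no $A_j$ occurs. Then
\begin{equation}\label{failure}
\EE^Z[Y_t]\le m(t)\exp\big(-J(\log t)^{-1/4}\big)\le3t\,e^{-\sqrt{\log t}}.
\end{equation}
Almost surely, for large $t$, the event $A_j$ implies that $y$ is in a good ball. Indeed, by Proposition \ref{uniform}, its distance to the root of the block in (a) is at most $\rho(s_{j+1})+K/u_j+1/u_j\le r_j$.

\medskip\noindent\emph{Step 3: the remaining points.}
Let $R$ be the set of points of $T$ outside all the doubled good balls. Take a maximal $2\rho(t)$-separated subset of $R$. The open balls of radius $\rho(t)$ around its points are disjoint. They meet no good ball, because $\rho(t)\le r_J$. Each has $\nu_t$-mass at least $t^{-2}$ by \eqref{lowermass}, so there are at most $t^2Y_t$ of them. Their doubles cover $R$. Thus, almost surely, with $t$ running through the integers,
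\[
\Hh(T)\le\liminf_{t\to\infty}\Big(\sum_{\text{kept balls}}h(8\times\text{radius})+t^2\,Y_t\,h(4\rho(t))\Big).
\]
By \eqref{failure}, the last term has expectation at most $C(\log t)^{22}e^{-\sqrt{\log t}}$, which tends to $0$. Fatou's lemma and \eqref{kept} finish the proof.
\end{proof}

\begin{proposition}[zero--one law]\label{zeroone}
There is $\kappa\in(0,\infty)$ such that, for every $x_0>0$, we have $\Hh(T)=\kappa$ almost surely under $\PP_{x_0}$.
\end{proposition}

\begin{proof}
By \eqref{forest} and Proposition \ref{uniform}, for every $t$,
\begin{equation}\label{additive}
\Hh(T)=\sum_{i\in I_t}\Hh(S_i).
\end{equation}
Under $\PP^Z$, the right side depends only on the pairs $(\B_i,U_i)$ with $t_i>t$. By Kolmogorov's zero--one law, $\Hh(T)$ is almost surely equal to a function $\chi(V)$ of $V$. This function takes values in $(0,\infty)$, by Propositions \ref{positive} and \ref{finite}.

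The conditional law of the right side of \eqref{additive} depends only on $(m(s))_{s\ge t}$. If two paths $V$ agree from some point on, the corresponding functions $m$ also agree eventually, since $Z\to\infty$. The two paths then give the same value of $\chi$, even if they have different values of $x_0$.

Let $V,V'$ be independent, with parameters $x_0,x_0'$, and let $a>\max(x_0,x_0')$. Let $V''$ follow $V'$ until the two paths first meet after $a$, and follow $V$ from then on. The meeting time is finite, so $\chi(V'')=\chi(V)$ almost surely. By the strong Markov property, $V''$ has the law of $V'$. Its restriction to $[x_0',a]$ is independent of $V$. Hence $\chi(V')$ has the law of $\chi(V)$ and is independent of the restriction of $V'$ to $[x_0',a]$. Letting $a\to\infty$ shows that it is constant, and that the constant does not depend on the parameter.
\end{proof}

\begin{proposition}\label{identify}
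For every $x_0>0$, we have $\Hh=\kappa\mu_\infty$ on $T$, almost surely under $\PP_{x_0}$.
\end{proposition}

\begin{proof}
For $i\in I_t$, put $H_i=\Hh(S_i)$. These weights are $\G_t$-measurable and sum to $\kappa$. The measure $\Hh$ is finite and has no atoms, $T$ is compact, and $\diam S_i\le2\rho(t)$ for large $t$. Hence $\sup_{i\in I_t}H_i\to0$ almost surely. For a test function $f$,
\[
\int f\circ\pi_t\,d\Hh=\sum_{i\in I_t}H_i\,f(\xi(U_i)).
\]
By Lemma \ref{graft}, for large $t$ and given $\F_t$ and $\G_t$, this sum has mean $\kappa\mu_t(f)$ and variance at most $\kappa\sup_{i\in I_t}H_i$. Along dyadic $t$, it therefore converges in probability to $\kappa\mu_\infty(f)$. The left side converges to $\int f\,d\Hh$. There are countably many test functions and they determine finite measures, so the result follows.
\end{proof}

It remains to remove the conditioning in Proposition \ref{conv}.

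\begin{proof}[Proof of Theorem \ref{main}]
Fix $\varepsilon\in(0,1)$. Let $\Omega_{n,t}$ be the event that the largest component of $G_n(0)$ has between $\varepsilon n^{2/3}$ and $\varepsilon^{-1}n^{2/3}$ vertices and is contained in the largest component of $G_n(t)$. Put
\[
\delta(\varepsilon,t)=\limsup_{n\to\infty}\PP(\Omega_{n,t}^c),\qquad\delta(\varepsilon)=\limsup_{t\to\infty}\delta(\varepsilon,t).
\]
By (F2), $\delta(\varepsilon)\to0$ as $\varepsilon\to0$.

Let $Q_n$ be $\varepsilon^{-1}n^{1/3}$ times the law of $m_n(0)$, restricted to $[\varepsilon,\varepsilon^{-1}]$. Comparison with a critical branching process shows that $T_n(0)$ has at least $k$ vertices with probability at most $C/\sqrt k$. The measures $Q_n$ thus have bounded total mass. Along a subsequence, they converge weakly to a finite measure $Q$.

On $\Omega_{n,t}$, at least $\varepsilon n^{2/3}$ vertices have a component of size in $[\varepsilon n^{2/3},\varepsilon^{-1}n^{2/3}]$ at time $0$ and belong to the largest component at time $t$. By symmetry between the vertices, every measurable $F$ with values in $[0,1]$ satisfies
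\[
\EE\big[F(M_n(t))\big]\le\int\EE\big[F(T_n(t))\mid m_n(0)=x\big]\,Q_n(dx)+\PP(\Omega_{n,t}^c).
\]
Convergence of the laws of sampled distance matrices implies convergence in law for the Gromov--Prohorov topology \cite{Lo}. Suppose that $F$ is continuous for this topology. Proposition \ref{conv} holds along every sequence $k_nn^{-2/3}\to x$, so we can pass to the limit in the integral. With (F1), we get
\begin{equation}\label{domination}
\EE\big[F(\M(t))\big]\le\int\EE_x\big[F(T(t),\mu_t)\big]\,Q(dx)+\delta(\varepsilon,t).
\end{equation}
By regularity of finite measures, this extends to Borel $F$ with values in $[0,1]$.

Both spaces in \eqref{domination} are compact and carry measures of full support. For $T(t)$ this is Proposition \ref{uniform}. For $\M(t)$ it follows from Lemma \ref{block}, since by (F2) and (F3) this space is a block of random mass with its measure normalized. On compact spaces with full support, the GHP and Gromov--Prohorov topologies have the same Borel sets, by the Lusin--Souslin theorem. So \eqref{domination} holds when $F$ is GHP-continuous.

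Let $t\to\infty$ along dyadic values. By Proposition \ref{uniform} and Lemma \ref{measure}, $(T(t),\mu_t)$ converges almost surely to $(T,\mu_\infty)$ for the GHP topology. Using (F1) again,
\[
\EE\big[F(\M)\big]\le\int\EE_x\big[F(T,\mu_\infty)\big]\,Q(dx)+\delta(\varepsilon).
\]
This also extends to Borel $F$ with values in $[0,1]$. Take for $F$ the indicator of the set of measured spaces on which $\Hh$ differs from $\kappa$ times the measure. The integral vanishes by Proposition \ref{identify}. Letting $\varepsilon\to0$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} L. Addario-Berry. The local weak limit of the minimum spanning tree of the complete graph. arXiv:1301.1667.
\bibitem{ABG} L. Addario-Berry, N. Broutin and C. Goldschmidt. The continuum limit of critical random graphs. \emph{Probab. Theory Related Fields} 152 (2012).
\bibitem{ABGM} L. Addario-Berry, N. Broutin, C. Goldschmidt and G. Miermont. The scaling limit of the minimum spanning tree of the complete graph. \emph{Ann. Probab.} 45 (2017).
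\bibitem{ABR} L. Addario-Berry, N. Broutin and B. Reed. Critical random graphs and the structure of a minimum spanning tree. \emph{Random Structures Algorithms} 35 (2009).
\bibitem{AS} L. Addario-Berry and S. Sen. Geometry of the minimal spanning tree of a random 3-regular graph. \emph{Probab. Theory Related Fields} 180 (2021).
\bibitem{AN} M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984).
\bibitem{Al} D. Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. \emph{Ann. Probab.} 25 (1997).
\bibitem{BM1} N. Broutin and J.-F. Marckert. A new encoding of coalescent processes: applications to the additive and multiplicative cases. \emph{Probab. Theory Related Fields} 166 (2016).
\bibitem{BM2} N. Broutin and J.-F. Marckert. Convex minorant trees associated with Brownian paths and the continuum limit of the minimum spanning tree. arXiv:2307.12260.
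\bibitem{CH} N. Curien and B. Haas. Random trees constructed by aggregation. \emph{Ann. Inst. Fourier} 67 (2017).
\bibitem{DLG} T. Duquesne and J.-F. Le Gall. The Hausdorff measure of stable trees. \emph{ALEA} 1 (2006).
\bibitem{Ke} D. P. Kennedy. The distribution of the maximum Brownian excursion. \emph{J. Appl. Probab.} 13 (1976).
\bibitem{LG} J.-F. Le Gall. The volume measure of the Brownian sphere is a Hausdorff measure. \emph{Electron. J. Probab.} 27 (2022).
\bibitem{Lo} W. L\"ohr. Equivalence of Gromov--Prohorov- and Gromov's $\underline\square_\lambda$-metric on the space of metric measure spaces. \emph{Electron. Commun. Probab.} 18 (2013).
\bibitem{Lu} T. \L uczak. Component behavior near the critical point of the random graph process. \emph{Random Structures Algorithms} 1 (1990).
\bibitem{MD} A. Metz-Donnadieu. The Hausdorff measure of the boundary of the Brownian disk. arXiv:2411.16541.
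\bibitem{NT} A. Nachmias and P. Tang. The wired minimal spanning forest on the Poisson-weighted infinite tree. \emph{Ann. Appl. Probab.} 34 (2024).
\bibitem{Sel} T. Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.} 20 (1983).
\bibitem{Sen} D. S\'enizergues. Random gluing of metric spaces. \emph{Ann. Probab.} 47 (2019).
\end{thebibliography}
\end{document}
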